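\documentclass[12pt]{amsart}
\usepackage[hmargin=0.9in,height=8.8in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\mathrm{Up}}
\newcommand{\dn}{\mathrm{Dn}}
\newcommand{\bfb}{\mathbf{b}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

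\title[Optimal dividends and capital injections for arbitrary surplus processes]{On optimal dividend and capital injection strategies for arbitrary surplus processes and dividend dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve de Finetti's dividend problem with compulsory capital injections when the surplus is an arbitrary c\`adl\`ag adapted process and dividends are restricted to an arbitrary closed random set of dates. We construct a random barrier and prove that reflection at this barrier and at $0$ is optimal whenever it is admissible, which is the case under a first moment condition. We also describe all optimal strategies. In particular, a Markov-modulated double barrier strategy is optimal for general Markov additive processes with continuous dividend payments. For L\'evy processes, the optimal barriers are the quantiles of order $1-1/\beta$ of a maximal drawdown, where $\beta$ is the unit cost of capital.

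\noindent AMS 2020 Subject Classifications: 93E20, 60G40, 60G51, 91G05.

\noindent\textbf{Keywords:} optimal dividends, capital injection, periodic and singular control, optimal stopping, Markov additive processes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the bail-out dividend problem. A company pays dividends out of its surplus and must raise capital, at a cost $\beta>1$ per unit, so that the surplus never becomes negative. It seeks to maximise the expected net present value (NPV) of the dividends less that cost. We ask which properties of the surplus and of the permitted dividend dates are needed for a barrier strategy to be optimal.

When dividends may be paid at any time, a double barrier strategy was shown to be optimal by Avram et al.\ \cite{APP} for spectrally negative L\'evy processes. Noba \cite{Nob21} treated L\'evy processes with two-sided jumps, and Mata L\'opez et al.\ \cite{MNPY} treated finitely many regimes, in both cases under smoothness conditions. When dividends are restricted to the arrival times of an independent Poisson process, the spectrally one-sided cases were solved by P\'erez and Yamazaki \cite{PY} and Noba et al.\ \cite{NPYY}. Our starting point is the theorem of Mata, Noba and P\'erez \cite[Theorem 5.1]{MNP} for two-sided jumps. It gives the optimality of a periodic-classical barrier strategy for a L\'evy process that has a finite mean, is not a driftless compound Poisson process, and satisfies a smoothness condition if its paths have unbounded variation.

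The most general result that we know of is due to Noba \cite{Nob26}. There the surplus is a Markov additive process (MAP) modulated by a general right process, and the dividend dates form an independent renewal sequence. Under a uniform moment bound, and with no smoothness condition, that paper identifies all optimal strategies by dynamic programming from one date to the next. For a general MAP with dividends allowed at all times, it uses an approximation to infer the possible form of an optimal strategy.

We show that no structural assumption is needed. The surplus may be any c\`adl\`ag adapted process, Markovian or not, and it need not be a semimartingale. The dividend dates may form any closed optional set, which may depend on the surplus and may contain intervals, isolated points and Cantor-like parts. Our main result, Theorem \ref{thm:main}, states that reflection at $0$ and at the random barrier $b$ of \eqref{eq:ell} is optimal whenever it is admissible, and that a first moment condition makes it admissible. The theorem also characterises all optimal strategies. Neither the closedness of the set of dates nor the admissibility proviso can be dropped (Remark \ref{rem:sharp}). As an application we settle the case of general MAPs with continuous dividends (Theorem \ref{thm:map}). We also obtain a quantile formula for the optimal barriers in every model that regenerates at its dividend dates (Theorem \ref{thm:regen}).

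The proof uses neither a generator nor a recursion over dividend dates. We slice the net payout into horizontal layers. Each layer faces a sequence of optimal stopping problems, and the solutions for different layers fit together into one barrier strategy. Several of these ideas have precedents. The slicing of a singular control into switching controls is due to Guo and Tomecek \cite{GT}, and layers also appear in Miao's study of renewal risk models \cite{Miao}. The link between control with reflection and stopping with absorption goes back to Karatzas and Shreve \cite{KS} and El Karoui and Karatzas \cite{EKK}. Ferrari and Schuhmann \cite{FS} applied it to dividends with capital injections in a Brownian model. Our formula for the barrier is modelled on the representation theorem of Bank and El Karoui \cite{BEK}.

Section \ref{sec:prelim} sets up the problem and the barrier strategies. Section \ref{sec:layers} studies the layers of a strategy. The candidate barrier is constructed in Section \ref{sec:candidate}, and the main theorem is stated and proved in Section \ref{sec:verif}. Section \ref{sec:markov} treats L\'evy processes and MAPs. Two proofs are deferred to the appendices.

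\section{Preliminaries}\label{sec:prelim}

\subsection{The surplus and the dividend dates}
Let $(\Omega,\cF,(\cF_t)_{t\ge0},\p)$ satisfy the usual conditions. The model consists of a constant $\beta>1$ and three objects, among which no independence is assumed:
\begin{itemize}
\item a real-valued c\`adl\`ag adapted process $X$, the uncontrolled surplus;
\item an optional set $D\subset[0,\infty)$ with closed sections, the dividend dates;
\item a continuous, strictly decreasing, adapted discount factor $\Lambda$, with $\Lambda(0)=1$ and $\Lambda(\infty):=\lim_{t\to\infty}\Lambda(t)=0$.
\end{itemize}
Put $\mu(\diff t):=-\diff\Lambda(t)$. If $A$ is non-decreasing and right-continuous with $A(0-)=0$, then $\int_{[0,\infty)}\Lambda\,\diff A=\int A\,\diff\mu$ by Tonelli's theorem.

Let $\cS$ be the set of stopping times, and let $\cS_D$ consist of those with values in $D\cup\{\infty\}$. Statements about the value of a process at $\tau\in\cS$ are meant almost surely on $\{\tau<\infty\}$. For $c\in\R$ define
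\[
\sigma_c(t):=\inf\{s\ge t: X(s)<c\},\qquad \inf\emptyset:=\infty .
\]
We have $X\ge c$ on $[t,\sigma_c(t))$, and $X(\sigma_c(t))\le c$ if $\sigma_c(t)<\infty$. Moreover, $\sigma_c(s)=\sigma_c(t)$ for $t\le s\le\sigma_c(t)$.

\subsection{The optimal dividend problem with capital injection}
A \emph{strategy} is a pair $\pi=(L^\pi,R^\pi)$ of non-decreasing, right-continuous, adapted processes with $L^\pi(0-)=R^\pi(0-)=0$, such that $\diff L^\pi$ is carried by $D$ and
\[
U^\pi:=X-L^\pi+R^\pi\ge0 .
\]
We call $W^\pi:=L^\pi-R^\pi$ its \emph{net payout}. The strategy is \emph{admissible}, written $\pi\in\A$, if $\E\int_{[0,\infty)}\Lambda\,\diff R^\pi<\infty$. We set
\[
v_\pi:=\E\Big[\int_{[0,\infty)}\Lambda\,\diff L^\pi-\beta\int_{[0,\infty)}\Lambda\,\diff R^\pi\Big],\qquad v:=\sup_{\pi\in\A}v_\pi ,
\]
and call $\pi\in\A$ \emph{optimal} if $v_\pi=v$. Every strategy satisfies $R^\pi\ge R^0$, where $R^0(t):=\sup_{s\le t}(-X(s))^+$, and $(0,R^0)$ is a strategy. Our only standing assumption therefore says exactly that $\A\neq\emptyset$.

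\begin{assump}\label{ass}
$\E\int R^0\,\diff\mu<\infty$.
\end{assump}

A strategy is \emph{reduced} if $\diff L^\pi$ and $\diff R^\pi$ are mutually singular, that is, if $L^\pi$ and $R^\pi$ are the positive and negative variations of $W^\pi$. Passing from $\pi\in\A$ to the reduced strategy with the same net payout subtracts one non-decreasing process $K$ from both components. This raises the NPV by $(\beta-1)\E\int\Lambda\,\diff K$. Hence it suffices to consider reduced strategies, and if $v<\infty$ then every optimal strategy is reduced.

\subsection{Barrier strategies}
For a $[0,\infty]$-valued optional process $a$, define
\begin{equation}\label{eq:W}
W^a(t):=\Big(0\wedge\inf_{u\in[0,t]}X(u)\Big)\vee\sup_{s\in D\cap[0,t]}\Big[\big(X(s)-a(s)\big)\wedge\inf_{u\in[s,t]}X(u)\Big],
\end{equation}
with $\sup\emptyset:=-\infty$ and $W^a(0-):=0$. Put $U^a:=X-W^a\ge0$. This is the explicit formula for two-sided reflection \cite{KLRS,BKR}, with the upper barrier active only on $D$. If $W^a$ is the net payout of a reduced strategy, we denote that strategy by $\pi^a$ and call it the \emph{barrier strategy at $a$}.

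If $D$ is locally finite, $\pi^a$ reflects the surplus at $0$ and pays the excess over $a(t)$ at each $t\in D$. For Poisson dates and constant $a$ it is the periodic-classical barrier strategy of \cite{MNP}. For general $D$, the existence of $\pi^a$ has to be proved, because the barrier may be irregular and may touch $0$.

\subsection{Results from the general theory}\label{sec:OS}
By the \emph{section theorem} \cite[Chapter IV]{DM}, two optional processes that agree at every stopping time are indistinguishable.

We also use the following result of El Karoui \cite[Chapter II]{EK}; see also \cite{KQ}. Let $Z$ be a bounded optional process on $[0,\infty]$ with upper semicontinuous paths. Then there is an optional process $S$, the \emph{Snell envelope} of $Z$, such that
\[
S(\tau)=\esssup_{\rho\in\cS,\ \rho\ge\tau}\E[Z(\rho)\mid\cF_\tau],\qquad\tau\in\cS,
\]
and $\E S(\rho)\le\E S(\tau)$ for $\rho\ge\tau$. A stopping time $\rho\ge\tau$ attains the supremum if and only if $S(\rho)=Z(\rho)$ and $\E S(\rho)=\E S(\tau)$. The time $\inf\{t\ge\tau:S(t)=Z(t)\}$ attains it.

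\section{Behaviour of a strategy at a fixed level}\label{sec:layers}

Fix $c\ne0$. Consider a right-continuous $\{0,1\}$-valued process $I$ with $I(0-)=\one_{\{c<0\}}$ and finitely many jumps in bounded intervals. Write $\up(I)$ and $\dn(I)$ for its sets of upward and downward jump times. We call $I$ a \emph{$c$-layer} if it is adapted and
\[
\up(I)\subset D,\qquad X\ge c\ \text{ on }\{I=1\},\qquad \E\sum_{t\in\dn(I)}\Lambda(t)<\infty .
\]
Upward and downward jumps alternate, so its payoff
\[
p(I):=\E\Big[\sum_{t\in\up(I)}\Lambda(t)-\beta\sum_{t\in\dn(I)}\Lambda(t)\Big]
\]
is finite. We say that $I$ is \emph{tight} if $\sigma_c(t)=t$ for all $t\in\dn(I)$. This means that capital is injected only when it has to be.

Let $W$ be an adapted c\`adl\`ag process, extended by $0$ to negative times. The \emph{layers of $W$} are the processes
\[
I_c(t):=\limsup_{n\to\infty}\,n\int_t^{t+1/n}\one_{\{W(s)>c\}}\,\diff s,\qquad I_c(0-):=\one_{\{c<0\}}.
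\]
They are adapted and jointly measurable in $(c,t,\omega)$. By Fubini's theorem, we may exchange ``almost surely'' and ``for almost every $c$'' below.

We apply the coarea formula \cite[Theorem 3.40]{AFP} to each path. It states that the variation of $W$ on an open interval is the integral over $c$ of the essential variation of $\one_{\{W>c\}}$ on that interval. It states further that if $W$ has locally finite variation, then $\diff W$ and $|\diff W|$ are the integrals over $c$ of $\diff I_c$ and $|\diff I_c|$. In that case, for almost every $c$, the path $I_c$ is right-continuous and $\{0,1\}$-valued, with finitely many jumps in bounded intervals. The right-continuity of $W$ gives
\begin{equation}\label{eq:sand}
\one_{\{W>c\}}\le I_c\le\one_{\{W\ge c\}},
\end{equation}
and the positive and negative variations $L$ and $R$ of $W$ satisfy
\begin{equation}\label{eq:coarea}
\diff L=\int_\R\sum_{t\in\up(I_c)}\delta_t\;\diff c,\qquad \diff R=\int_\R\sum_{t\in\dn(I_c)}\delta_t\;\diff c .
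\end{equation}

\begin{lemma}\label{lem:layers}
Suppose that $W$ has locally finite variation and that $W\le X$ on $[0,\infty)$.
\begin{enumerate}
\item[(i)] Let $\lambda$ be a measurable process with values in $[-\infty,\infty]$. Then $\diff L$ is carried by $\{W\le\lambda\}$ if and only if $\lambda\ge c$ on $\up(I_c)$ for almost every $c$.
\item[(ii)] The measure $\diff R$ is carried by $\{W=X\}$ if and only if $I_c$ is tight for almost every $c$.
\item[(iii)] For almost every $c$, if $W(t)\ge c$ and $I_c(t)=0$, then $t\in\dn(I_c)$.
\item[(iv)] If $\pi=(L,R)$ is an admissible strategy, then $I_c$ is a $c$-layer for almost every $c$, and $v_\pi=\int_\R p(I_c)\,\diff c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t\in\up(I_c)$ we have $W(t-)\le c\le W(t)$. Together with \eqref{eq:coarea}, this proves the ``only if'' part. Conversely, suppose that $\lambda\ge c$ on $\up(I_c)$ for almost every $c$. At a continuity point $t\in\up(I_c)$ of $W$ we have $W(t)=c$. So $\diff L$ does not charge the set of continuity points at which $W>\lambda$. An atom $t$ of $\diff L$ lies in $\up(I_c)$ for almost every $c\in(W(t-),W(t))$, and therefore $\lambda(t)\ge W(t)$.

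(ii) The same argument shows that $\diff R$ is carried by $\{W\ge X\}$ if and only if $X\le c$ on $\dn(I_c)$ for almost every $c$. If $\sigma_c(t)=t$, then $X(t)\le c$. Conversely, suppose that $t\in\dn(I_c)$, $X(t)\le c$ and $\sigma_c(t)>t$. Then $X(t)=c$ and $X\ge c$ near $t$. So $c$ is $X(0)$ or a local minimum value of $X$, and there are only countably many such values.

(iii) By \eqref{eq:sand} we have $W(t)=c$. If $t\notin\dn(I_c)$, then $I_c=0$ near $t$. So $c$ is $W(0)$ or a local maximum value of $W$, and again there are only countably many such values.

(iv) This follows from \eqref{eq:sand}, \eqref{eq:coarea} and Tonelli's theorem.
\end{proof}

A \emph{$c$-excursion} is a non-empty set of the form $\{t:t<\sigma_c(t)=u\}$ with $u\in(0,\infty]$. It is an interval with right end $u$, and $u$ lies in no $c$-excursion. By right-continuity, a $c$-layer vanishes outside the $c$-excursions. A tight $c$-layer jumps upwards at most once in each $c$-excursion, and then equals $1$ until that excursion ends.

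\begin{lemma}\label{lem:tight}
If a $c$-layer $I$ is not almost surely tight, there is a tight $c$-layer $\hat I$ with $p(\hat I)>p(I)$.
\end{lemma}

\begin{proof}
Let $\hat I$ be the indicator of the union of the intervals $[s,\sigma_c(s))$ over all $s$ with $I(s)=1$, together with $[0,\sigma_c(0))$ if $c<0$. It is adapted and tight, and $\up(\hat I)\subset\up(I)$.

Consider an excursion with right end $u$ in which $I$ equals $1$ on $[\alpha_1,\gamma_1),[\alpha_2,\gamma_2),\dots$. Its contribution to the payoff of $I$ is
\[
\Lambda(\alpha_1)+\sum_{j\ge1}\big(\Lambda(\alpha_{j+1})-\beta\Lambda(\gamma_j)\big),
\]
where $\alpha_{j+1}:=\infty$ after the last interval. Each bracket with $\alpha_{j+1}<\infty$ is negative. The last bracket is at most $-\beta\Lambda(u)$, and if there is no last bracket then $u=\infty$. So the contribution is at most $\Lambda(\alpha_1)-\beta\Lambda(u)$, which is that of $\hat I$, and equality forces $\gamma_1=u$. For $c<0$ and the excursion containing $0$, the same argument applies with the term $\Lambda(\alpha_1)$ omitted and $\gamma_1=0$ allowed.

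Finally, each downward jump of $\hat I$ is matched with a different downward jump of $I$ that occurs no later. Hence $\hat I$ is a $c$-layer.
\end{proof}

\section{Selection of a candidate optimal barrier}\label{sec:candidate}

Consider the unit of surplus at level $c$, still unpaid at time $\tau$. If it is paid at a date $\rho<\sigma_c(\tau)$, it earns $\Lambda(\rho)$. If it is still held at time $\sigma_c(\tau)$, it saves one unit of injected capital. For $\tau\in\cS$ and $\rho\in\cS_D$ with $\rho\ge\tau$, we therefore define
\begin{align*}
\Gamma_c(\tau,\rho)&:=\Lambda(\rho)\one_{\{\rho<\sigma_c(\tau)\}}+\beta\Lambda(\sigma_c(\tau))\one_{\{\rho\ge\sigma_c(\tau)\}},\\
V_c(\tau)&:=\esssup_{\rho\in\cS_D,\ \rho\ge\tau}\E[\Gamma_c(\tau,\rho)\mid\cF_\tau].
\end{align*}
For $\tau\in\cS_D$, let $\cS_D(\tau)$ be the set of $\rho\in\cS_D$ with $\rho\ge\tau$ and with $\rho>\tau$ on $\{\tau<\infty\}$. The gain from postponing the payment from $\tau$ to $\rho$ is
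\[
h_c(\tau,\rho):=\E[\Gamma_c(\tau,\rho)\mid\cF_\tau]-\Lambda(\tau).
\]
We define two levels and the corresponding barriers by
\begin{equation}\label{eq:ell}
\begin{aligned}
\ell(\tau)&:=\essinf_{\rho\in\cS_D(\tau)}\ \inf\{c\in\Q:h_c(\tau,\rho)>0\},&\qquad b(\tau)&:=X(\tau)-\ell(\tau),\\
\bar\ell(\tau)&:=\essinf_{\rho\in\cS_D(\tau)}\ \inf\{c\in\Q:h_c(\tau,\rho)\ge0\},&\qquad \bar b(\tau)&:=X(\tau)-\bar\ell(\tau).
\end{aligned}
\end{equation}
Thus $b$ is the height up to which some postponement is profitable, and $\bar b$ is the height up to which some postponement is harmless. If $c>X(\tau)$, then $h_c(\tau,\rho)=(\beta-1)\Lambda(\tau)>0$. Hence $0\le b(\tau)\le\bar b(\tau)\le\infty$.

All these quantities are local: their values for two stopping times agree on the event where the two times coincide. This defines $\ell(\tau)$ on $\{\tau\in D\}$ for every $\tau\in\cS$, and we put $\ell(\tau):=-\infty$ on $\{\tau\notin D\}$.

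\begin{lemma}\label{lem:mono}
The quantities $\Gamma_c$, $h_c$ and $V_c$ are non-decreasing in $c$. For all $c\in\R$ and $\tau\in\cS$, almost surely,
\begin{equation}\label{eq:level}
\{\ell(\tau)\ge c\}=\{\tau\in D,\ V_c(\tau)=\Lambda(\tau)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c'<c$, so that $\sigma_{c'}(\tau)\ge\sigma_c(\tau)$. If $\rho<\sigma_c(\tau)$, then $\Gamma_{c'}(\tau,\rho)=\Gamma_c(\tau,\rho)$. Otherwise $\Gamma_{c'}(\tau,\rho)\le\beta\Lambda(\sigma_c(\tau))=\Gamma_c(\tau,\rho)$. This proves the monotonicity.

If $c_n\uparrow c$, then $\sigma_{c_n}(\tau)\downarrow\sigma_c(\tau)$. Given $\rho$, let $\rho'$ equal $\rho$ on $\{\rho<\sigma_c(\tau)\}$ and $\infty$ elsewhere. Then $\Gamma_{c_n}(\tau,\rho')\uparrow\Gamma_c(\tau,\rho)$. It follows that $V_{c_n}(\tau)\uparrow V_c(\tau)$.

By locality we may assume that $\tau\in\cS_D$. Since $\Gamma_c(\tau,\tau)$ equals either $\Lambda(\tau)$ or $\Gamma_c(\tau,\infty)$, we have
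\[
V_c(\tau)=\Lambda(\tau)+\Big(\esssup_{\rho\in\cS_D(\tau)}h_c(\tau,\rho)\Big)^+ .
\]
By monotonicity, $\ell(\tau)\ge c$ holds exactly when $V_{c'}(\tau)=\Lambda(\tau)$ for all rational $c'<c$. By the left-continuity just proved, this is equivalent to $V_c(\tau)=\Lambda(\tau)$.
\end{proof}

To apply the results of Section \ref{sec:OS}, we define for $\tau\in\cS$ and $t\in[0,\infty]$
\[
Z^{\tau,c}(t):=\begin{cases}\beta\Lambda(\sigma_c(\tau)),& t\ge\sigma_c(\tau),\\ \Lambda(t),& t\in D\cap[\tau,\sigma_c(\tau)),\\ -1,&\text{otherwise}.\end{cases}
\]
This process is bounded and optional. Its paths are upper semicontinuous, because $D$ is closed and $\beta>1$. Let $S^{\tau,c}\ge0$ be its Snell envelope.

We have $Z^{\tau,c}(\rho)=\Gamma_c(\tau,\rho)$ for $\rho\in\cS_D$ with $\rho\ge\tau$. Replacing a stopping time by $\infty$ on the event where it is not in $D$ does not decrease $Z^{\tau,c}$. Hence $S^{\tau,c}(\tau)=V_c(\tau)$, and $S^{\tau,c}=Z^{\tau,c}$ on $[\sigma_c(\tau),\infty]$. For $\rho\in\cS$ we also have $S^{\tau,c}(\rho)=V_c(\rho)$ on $\{\tau\le\rho<\sigma_c(\tau)\}$. By \eqref{eq:level}, on that event,
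\begin{equation}\label{eq:stop}
S^{\tau,c}(\rho)=Z^{\tau,c}(\rho)\iff\ell(\rho)\ge c .
\end{equation}
The next lemma is proved in Appendix \ref{app:agg}.

\begin{lemma}\label{lem:agg}
There is an optional process $\ell\le X$, equal to $-\infty$ off $D$, whose value at each $\tau\in\cS$ is $\ell(\tau)$. For $c\in\R$ and $\tau\in\cS$, the time $\theta_c(\tau):=\inf\{t\ge\tau:\ell(t)\ge c\}$ belongs to $\cS_D$ and satisfies
\[
\ell(\theta_c(\tau))\ge c,\qquad V_c(\tau)=\E\big[\Gamma_c(\tau,\theta_c(\tau))\mid\cF_\tau\big].
\]
\end{lemma}

Our candidate barrier is the optional process $b:=X-\ell$. We now show that it defines a strategy. For use in Section \ref{sec:markov}, we treat larger constant barriers at the same time.

Let $a$ be either $b$ or a finite non-negative constant with $a\ge b$ on $D$. Put $\lambda:=X-a$ on $D$ and $\lambda:=-\infty$ elsewhere, so that $\lambda\le\ell$. For $c\ne0$, set $\gamma_0:=\sigma_c(0)$ if $c<0$ and $\gamma_0:=0$ if $c>0$, and define
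\begin{equation}\label{eq:times}
\theta_k:=\inf\{t\ge\gamma_{k-1}:\lambda(t)\ge c\},\qquad\gamma_k:=\sigma_c(\theta_k),\qquad k\ge1.
\end{equation}
Let $J_c$ be the indicator of $[0,\gamma_0)\cup\bigcup_{k\ge1}[\theta_k,\gamma_k)$, with $J_c(0-):=\one_{\{c<0\}}$.

\begin{proposition}\label{prop:barrier}
\begin{enumerate}
\item[(i)] Each $J_c$ is a tight $c$-layer, and $p(J_c)\ge0$ for $c>0$.
\item[(ii)] The barrier strategy $\pi^a$ exists, and $J_c$ is the layer of $W^a$ at level $c$ for almost every $c$. We have $U^a\le a$ on $D$. Dividends are paid only on $\{U^a=a\}$, and capital is injected only on $\{U^a=0\}$.
\item[(iii)] For each $m>0$, the reduced strategy with net payout $W^a\wedge m$ is admissible. If $\E\int X^+\diff\mu<\infty$, then $\pi^a$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\lambda(\theta_k)\ge c$. For $a=b$ this is Lemma \ref{lem:agg}. For constant $a$ it holds because $D$ is closed and $X$ is right-continuous. Hence $\ell(\theta_k)\ge c$, and \eqref{eq:level} gives
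\begin{equation}\label{eq:decay}
\beta\,\E[\Lambda(\gamma_k)\mid\cF_{\theta_k}]\le V_c(\theta_k)=\Lambda(\theta_k)\le\Lambda(\gamma_{k-1}).
\end{equation}
In particular $\sigma_c(\theta_k)>\theta_k$ on $\{\theta_k<\infty\}$. So the intervals that define $J_c$ do not touch one another. Also $\E\Lambda(\gamma_k)\le\beta^{-k}\,\E\Lambda(\gamma_0)$, so $\gamma_k\uparrow\infty$ and $J_c$ is a tight $c$-layer. For $c>0$, \eqref{eq:decay} gives
\[
p(J_c)=\sum_{k\ge1}\E[\Lambda(\theta_k)-\beta\Lambda(\gamma_k)]\ge0.
\]

(ii) We first show that, almost surely,
\begin{equation}\label{eq:sand2}
\one_{\{W^a>c\}}\le J_c\le\one_{\{W^a\ge c\}}.
\end{equation}
If $t\in[\theta_k,\gamma_k)$, taking $s=\theta_k$ in \eqref{eq:W} gives $W^a(t)\ge c$. If $t<\gamma_0$, the first term in \eqref{eq:W} gives the same bound.

Now let $W^a(t)>c$. If the first term in \eqref{eq:W} exceeds $c$, then $c<0$ and $t<\gamma_0$. Otherwise there is $s\le t$ with $\lambda(s)>c$ and $X>c$ on $[s,t]$. This $s$ lies in no interval $[\gamma_{k-1},\theta_k)$, so $J_c(s)=1$. Since $X\le c$ at the downward jumps of $J_c$, we get $J_c(t)=1$. This proves \eqref{eq:sand2}.

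It follows that $W^a(t)=\sup\{c\in\Q\setminus\{0\}:J_c(t)=1\}$, so $W^a$ is adapted. It is locally bounded because $-R^0\le W^a\le X$. For each rational $c\neq0$, the path $J_c$ is constant on a right neighbourhood of $t$, where it equals $J_c(t)$. It is also constant on a punctured left neighbourhood of $t$. By \eqref{eq:sand2}, $W^a$ is therefore c\`adl\`ag.

For all but countably many $c$, we have $\p(W^a(t)=c)=0$ for almost every $t$. For such $c$, \eqref{eq:sand2} shows that $J_c$ is the layer of $W^a$. Let $N_c(T)$ be the number of jumps of $J_c$ in $[0,T]$. Then
\[
\E[\Lambda(T)N_c(T)]\le1+2\sum_{k\ge0}\E\Lambda(\gamma_k)\le1+\frac{2\beta}{\beta-1}.
\]
So $N_c(T)$ is almost surely locally integrable in $c$. It vanishes when $|c|>\sup_{[0,T]}|W^a|$. By the coarea formula, $W^a$ has locally finite variation.

By Lemma \ref{lem:layers}(i) and (ii), the positive variation of $W^a$ is carried by $\{W^a\le\lambda\}\subset D$, and the negative variation is carried by $\{W^a=X\}$. Taking $s=t$ in \eqref{eq:W} gives $W^a\ge\lambda$. This proves (ii).

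(iii) Put $r(c):=\E\sum_{t\in\dn(J_c)}\Lambda(t)$. For $c<0$ we have $r(c)\le\frac{\beta}{\beta-1}\E\Lambda(\sigma_c(0))$. Hence
\[
\int_{-\infty}^0r(c)\,\diff c\le\frac{\beta}{\beta-1}\,\E\int R^0\,\diff\mu<\infty .
\]
For $c>0$, \eqref{eq:decay} gives
\[
(\beta-1)\,r(c)\le\E\sum_{k\ge1}\big(\Lambda(\theta_k)-\Lambda(\gamma_k)\big)=\E\int J_c\,\diff\mu\le\E\int\one_{\{X\ge c\}}\,\diff\mu\le1 .
\]
The layers of $W^a\wedge m$ are those of $W^a$ for $c<m$, and they vanish for $c>m$. Both claims now follow from \eqref{eq:coarea}.
\end{proof}

\section{Verification of optimality}\label{sec:verif}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $X$, $D$ and $\Lambda$ be as in Section \ref{sec:prelim}, suppose that $\A\ne\emptyset$, and let $b$ and $\bar b$ be given by \eqref{eq:ell}.
\begin{enumerate}
\item[(i)] The barrier strategy $\pi^b$ is optimal whenever it is admissible. If $\E\int X^+\diff\mu<\infty$, then it is admissible and $v<\infty$. In every case, the NPV of the reduced strategy with net payout $W^b\wedge m$ increases to $v$ as $m\to\infty$.
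\item[(ii)] Suppose that $v<\infty$. A strategy $\pi\in\A$ is optimal if and only if
\begin{enumerate}
\item[(a)] $\pi$ is reduced and $\diff R^\pi$ is carried by $\{U^\pi=0\}$;
\item[(b)] $\diff L^\pi$ is carried by $\{U^\pi\ge b\}$;
\item[(c)] $U^\pi(\tau)\le\bar b(\tau)$ for every $\tau\in\cS_D$.
\end{enumerate}
\item[(iii)] Suppose that $v<\infty$. Every optimal strategy satisfies $U^\pi\ge U^b$. If $\bar b(\tau)=b(\tau)$ for all $\tau\in\cS_D$, then no strategy other than $\pi^b$ is optimal.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas about a single level $c\neq0$. In this section, $\theta_j$, $\gamma_j$ and $J_c$ are those of \eqref{eq:times} for $a=b$. Given a $c$-layer $I$, put
\[
\eta_j:=\inf\{t\ge\theta_j:I(t)=1\}.
\]
When finite, this time equals $\theta_j$ or belongs to $\up(I)$. So $\eta_j\in\cS_D$.

\begin{lemma}\label{lem:compare}
Every $c$-layer $I$ satisfies $p(I)\le p(J_c)$. Equality holds if and only if $I$ is tight, $I\le J_c$, and $\eta_j$ attains $V_c(\theta_j)$ for every $j\ge1$.
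\end{lemma}

\begin{proof}
By Lemma \ref{lem:tight} we may assume that $I$ is tight. Let $\alpha_1,\alpha_2,\dots$ be its successive upward jump times, set to $\infty$ once there are no more. Put $G(t):=\Lambda(t)-\beta\Lambda(\sigma_c(t))$. For $c<0$, both layers equal $1$ on $[0,\sigma_c(0))$. Hence
\[
p(J_c)-p(I)=\E\Big[\sum_jG(\theta_j)-\sum_kG(\alpha_k)\Big].
\]
Let $A_k:=\{\alpha_k<\infty,\ J_c(\alpha_k)=0\}\in\cF_{\alpha_k}$. We claim that the expression in brackets equals
\begin{equation}\label{eq:exchange}
\sum_k\one_{A_k}\big[\Gamma_c(\alpha_k,\theta_c(\alpha_k))-\Lambda(\alpha_k)\big]+\sum_j\big[\Lambda(\theta_j)-\Gamma_c(\theta_j,\eta_j)\big].
\end{equation}
We check this on each $c$-excursion. Let $u$ be its right end, and let $\alpha$ and $\theta$ be the upward jump times of $I$ and $J_c$ in it, if they exist.
\begin{itemize}
\item If only $\alpha$ exists, the first sum contributes $\beta\Lambda(u)-\Lambda(\alpha)=-G(\alpha)$.
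\item If only $\theta$ exists, the second sum contributes $\Lambda(\theta)-\beta\Lambda(u)=G(\theta)$.
\item If both exist, the total contribution is $\Lambda(\theta)-\Lambda(\alpha)=G(\theta)-G(\alpha)$. It comes from the first sum if $\alpha<\theta$, and from the second otherwise.
\end{itemize}
This proves the claim.

The terms in \eqref{eq:exchange} are bounded in absolute value by $\beta\Lambda(\alpha_k)$ and $\beta\Lambda(\theta_j)$, whose sums are integrable. We take expectations term by term, using Lemma \ref{lem:agg} and $V_c(\theta_j)=\Lambda(\theta_j)$. This gives
\[
p(J_c)-p(I)=\sum_k\E\big[V_c(\alpha_k)-\Lambda(\alpha_k);A_k\big]+\sum_j\E\big[V_c(\theta_j)-\Gamma_c(\theta_j,\eta_j)\big].
\]
The terms of the second sum are non-negative by the definition of $V_c$. On $A_k$ we have $\alpha_k\in D$ and $\ell(\alpha_k)<c$, so $V_c(\alpha_k)>\Lambda(\alpha_k)$ by \eqref{eq:level}. The first sum is therefore non-negative. It vanishes exactly when every $A_k$ is null, that is, when $I\le J_c$.
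\end{proof}

\begin{lemma}\label{lem:equal}
Let $I$ be a $c$-layer.
\begin{enumerate}
\item[(i)] If $p(I)=p(J_c)$, then $\ell\ge c$ on $\up(I)$, and $I(\tau)=1$ on $\{\bar\ell(\tau)>c\}$ for every $\tau\in\cS_D$.
\item[(ii)] Suppose that $I$ is tight, that $\ell\ge c$ on $\up(I)$, and that $I(\tau)=1$ on $\{\bar\ell(\tau)\ge c,\ \sigma_c(\tau)>\tau\}$ for every $\tau\in\cS_D$. Then $p(I)=p(J_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $j$, write $Z:=Z^{\theta_j,c}$ and $S:=S^{\theta_j,c}$. Call a stopping time with values in $[\theta_j,\gamma_j]$ \emph{best} if it attains $S(\theta_j)$. Then $\eta_j$ attains $V_c(\theta_j)$ if and only if $\eta_j\wedge\gamma_j$ is best.

(i) By Lemma \ref{lem:compare}, $I$ is tight and $I\le J_c$. So each upward jump time of $I$ is some $\eta_j$ with $\eta_j<\gamma_j$. Since $\eta_j\wedge\gamma_j$ is best, $S=Z$ at that time. By \eqref{eq:stop}, $\ell(\eta_j)\ge c$.

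Let $\tau\in\cS_D$. On $\{\bar\ell(\tau)>c,\ I(\tau)=0\}$ we have $\ell(\tau)>c$, so $J_c(\tau)=1$. Also $\tau\ge\gamma_0$, since $I=1$ on $[0,\gamma_0)$. This event is therefore the union over $j\ge1$ of
\[
F_j:=\{\bar\ell(\tau)>c,\ I(\tau)=0,\ \theta_j\le\tau<\gamma_j\}\in\cF_\tau .
\]
By tightness, $\eta_j>\tau$ on $F_j$. Let $\rho\in\cS_D(\tau)$ equal $\eta_j$ on $F_j$ and $\infty$ elsewhere. By \eqref{eq:ell} and the monotonicity in $c$, we have $h_c(\tau,\rho)<0$ on $F_j$. Replacing $\eta_j$ by $\tau$ on $F_j$ increases $\E\Gamma_c(\theta_j,\eta_j)$ by $-\E[h_c(\tau,\rho);F_j]$. As $\eta_j$ attains $V_c(\theta_j)$, we conclude that $\p(F_j)=0$.

(ii) We have $J_c=1$ on $\{\ell\ge c\}$, so the first two hypotheses give $I\le J_c$. By Lemma \ref{lem:compare}, it remains to show that $\eta_j\wedge\gamma_j$ is best.

The time $\theta_j$ is best. The maximum of two best times is best, because $Z(\rho\vee\rho')+Z(\rho\wedge\rho')=Z(\rho)+Z(\rho')$. An increasing limit of best times is best, by upper semicontinuity and Fatou's lemma. Hence there is a largest best time $\zeta$. Since $Z(\zeta)=S(\zeta)\ge0$, we have $\zeta\in D$ on $\{\zeta<\gamma_j\}$. Let $\tau\in\cS_D$ equal $\zeta$ on this event and $\infty$ elsewhere.

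Take $\rho\in\cS_D(\tau)$. Replacing $\zeta$ by $\rho\wedge\gamma_j$ on $\{\tau<\infty,\ h_c(\tau,\rho)\ge0\}$ gives another best time, which is strictly larger on that event. So the event is null, and it follows that $\bar\ell(\tau)\ge c$. As $\sigma_c(\tau)=\gamma_j>\tau$ on $\{\tau<\infty\}$, the third hypothesis gives $I(\tau)=1$.

Therefore $\theta_j\le\eta_j\wedge\gamma_j\le\zeta$, which implies $\E S(\eta_j\wedge\gamma_j)=\E S(\theta_j)$. Since $\ell(\eta_j)\ge c$, \eqref{eq:stop} gives $S=Z$ at $\eta_j\wedge\gamma_j$. So this time is best.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\pi\in\A$ be reduced, with layers $I_c$. By Lemmas \ref{lem:layers}(iv) and \ref{lem:compare},
\[
v_\pi=\int_\R p(I_c)\,\diff c\le\int_\R p(J_c)\,\diff c .
\]
By Proposition \ref{prop:barrier}, the reduced strategy with net payout $W^b\wedge m$ is admissible and has NPV $\int_{-\infty}^mp(J_c)\,\diff c$. This increases to the right-hand side above. So $v=\int_\R p(J_c)\,\diff c$, which is the NPV of $\pi^b$ whenever $\pi^b$ is admissible.

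If $\E\int X^+\diff\mu<\infty$, then $\pi^b$ is admissible by Proposition \ref{prop:barrier}(iii). In that case $v<\infty$, because $v_\pi\le\E\int W^\pi\diff\mu\le\E\int X^+\diff\mu$ for all $\pi\in\A$.

(ii) As $v<\infty$, a strategy $\pi\in\A$ is optimal if and only if it is reduced and $p(I_c)=p(J_c)$ for almost every $c$.

Suppose that $\pi$ is optimal. Lemmas \ref{lem:compare} and \ref{lem:layers}(ii) give (a). Lemmas \ref{lem:equal}(i) and \ref{lem:layers}(i), the latter with $\lambda=\ell$, give (b). Lemma \ref{lem:equal}(i) and \eqref{eq:sand} give $W^\pi(\tau)\ge c$ on $\{\bar\ell(\tau)>c\}$ for a countable dense set of levels $c$. Hence $W^\pi(\tau)\ge\bar\ell(\tau)$, which is (c).

Conversely, assume (a)--(c). By Lemma \ref{lem:layers}, for almost every $c$, the layer $I_c$ is tight and $\ell\ge c$ on $\up(I_c)$. Tightness and Lemma \ref{lem:layers}(iii) give
\begin{equation}\label{eq:on}
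W^\pi(t)\ge c\ \text{ and }\ \sigma_c(t)>t\quad\Longrightarrow\quad I_c(t)=1 .
\end{equation}
Together with (c), this is the last hypothesis of Lemma \ref{lem:equal}(ii). So $\pi$ is optimal.

(iii) If $\pi$ is optimal, then $I_c\le J_c$ for almost every $c$. By \eqref{eq:sand}, $W^\pi\le W^b$, that is, $U^\pi\ge U^b$. If $\bar b=b$ on $\cS_D$, then (c) gives $W^\pi(\theta_j)\ge\ell(\theta_j)\ge c$. So $I_c(\theta_j)=1$ by \eqref{eq:on}, and tightness gives $I_c=J_c$ for almost every $c$. Hence $\pi=\pi^b$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Lambda(t)=e^{-qt}$ with $q>0$.
\begin{enumerate}
\item The set $D$ has to be closed. If $X\equiv1$ and $D=(1,\infty)$, then $v=e^{-q}$ is not attained.
\item Some integrability beyond $-\infty<v<\infty$ is needed for $v$ to be attained. Let $\xi\ge1$ be $\cF_0$-measurable with $\E\xi=\infty$, and let $t_0$ satisfy $\beta e^{-qt_0}=1$. Take $D=\{0\}$ and $X=\xi\one_{[0,t_0+1/\xi)}$. Paying $l\in[0,\xi]$ at time $0$ yields at best $l(1-e^{-q/\xi})\le q$, and paying more than $\xi$ is wasteful. So $v=\E[\xi(1-e^{-q/\xi})]\le q$. Attaining $v$ requires $l=\xi$, which is not admissible.
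\end{enumerate}
\end{remark}

\section{L\'evy and Markov additive models}\label{sec:markov}

\subsection{Models that regenerate at the dividend dates}
Let $\Lambda(t)=e^{-qt}$ with $q>0$. For $\tau\in\cS_D$, $t\ge\tau$ and $a\ge0$, put
\[
M_\tau(t):=\sup_{s\in D\cap[\tau,t]}X(s),\qquad\kappa_a(\tau):=\inf\{t\ge\tau:M_\tau(t)-X(t)>a\}.
\]
We call the model \emph{regenerative} if, for every $\tau\in\cS_D$, the conditional law given $\cF_\tau$ of the drawdown process $(M_\tau(\tau+t)-X(\tau+t))_{t\ge0}$ is one fixed law on $\{\tau<\infty\}$. For a L\'evy process this holds in each of the following cases:
\begin{itemize}
\item $D=[0,\infty)$;
\item $D$ is an independent renewal sequence;
\item $D$ is the set of times at which $X$ jumps upwards by more than a given positive amount.
\end{itemize}

Let $\Delta$ be the supremum of a process with this fixed law, taken up to an independent exponential time of rate $q$. Put $g(a):=\beta\,\p(\Delta>a)$. Then
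\begin{equation}\label{eq:g}
\beta\,\E[\Lambda(\kappa_a(\tau))\mid\cF_\tau]=g(a)\Lambda(\tau),\qquad\tau\in\cS_D .
\end{equation}
The numbers
\[
a^*:=\inf\{a\ge0:g(a)\le1\},\qquad\bar a:=\inf\{a\ge0:g(a)<1\}
\]
are the smallest and the largest quantile of order $1-1/\beta$ of $\Delta$. Both are finite.

\begin{theorem}\label{thm:regen}
In a regenerative model, $b(\tau)=a^*$ and $\bar b(\tau)=\bar a$ for all $\tau\in\cS_D$. If $\A\ne\emptyset$ and $\E\int X^+\diff\mu<\infty$, then $\pi^a$ is optimal for every $a\in[a^*,\bar a]$. If moreover $a^*=\bar a$, the optimal strategy is unique.
\end{theorem}

\begin{proof}
Fix $\tau\in\cS_D$, $a\ge0$ and $c\in\Q$. Write $\sigma:=\sigma_c(\tau)$, and work on $\{\tau<\infty\}$. For $\rho\in\cS_D(\tau)$ put
\begin{gather*}
H:=\beta\Lambda(\sigma)\one_{\{\sigma\le\rho\}}+\beta\Lambda(\kappa_a(\rho))\one_{\{\rho<\sigma\}},\\
B:=\Lambda(\tau)-\E[\Lambda(\rho)\one_{\{\rho<\sigma\}}\mid\cF_\tau]>0.
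\end{gather*}
Applying \eqref{eq:g} at $\rho$ and at $\tau$ gives
\begin{equation}\label{eq:hg}
h_c(\tau,\rho)=(g(a)-1)B+\E\big[H-\beta\Lambda(\kappa_a(\tau))\mid\cF_\tau\big].
\end{equation}

On $\{X(\tau)-c\ge a\}$ we have $\kappa_a(\tau)\le\sigma\wedge\kappa_a(\rho)$, so $H\le\beta\Lambda(\kappa_a(\tau))$. By \eqref{eq:hg}, $h_c(\tau,\rho)\le(g(a)-1)B$ on this event, for every $\rho$. Since $c$ is arbitrary, $g(a)\le1$ implies $b(\tau)\le a$, and $g(a)<1$ implies $\bar b(\tau)\le a$.

On $\{X(\tau)-c<a\}$ choose $\rho:=\inf\{t\in D:t\ge\tau,\ X(t)>c+a\}$, and put $\rho:=\infty$ elsewhere. Then $\rho\in\cS_D(\tau)$. On this event $M_\tau\le c+a$ before $\rho$, and $M_\tau=M_\rho$ from $\rho$ onwards. Hence $\kappa_a(\tau)\ge\sigma\wedge\rho$, and $\kappa_a(\tau)=\kappa_a(\rho)$ if $\rho<\sigma$. So $H\ge\beta\Lambda(\kappa_a(\tau))$, and \eqref{eq:hg} gives $h_c(\tau,\rho)\ge(g(a)-1)B$. Since $c$ is arbitrary, $g(a)>1$ implies $b(\tau)\ge a$, and $g(a)\ge1$ implies $\bar b(\tau)\ge a$.

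This identifies $b$ and $\bar b$. By the section theorem, $b=a^*$ on $D$. The remaining claims follow from Proposition \ref{prop:barrier} and Theorem \ref{thm:main}.
\end{proof}

For Poisson dates, $g$ is the function of \cite[Lemma 4.2]{MNP}, and $a^*$ is the barrier of that paper. Its main theorem thus holds with none of its three assumptions. In the finite mean case, the optimality of $\pi^{a^*}$ is already contained in \cite{Nob26}.

\begin{corollary}
Let $X$ be any L\'evy process started at $x\ge0$, and let $D=\{T_1<T_2<\cdots\}$ be the arrival times of an independent Poisson process. If there is any admissible strategy, then $\pi^{a^*}$ is optimal. If $\E|X(1)|<\infty$, then $\pi^a$ is optimal for all $x\ge0$ if and only if $a\in[a^*,\bar a]$.
\end{corollary}

\begin{proof}
Put $T_0:=0$. The capital injected by $\pi^a$ during $(T_k,T_{k+1}]$ is at most
\[
\sup_{T_k\le t\le T_{k+1}}\big(X(T_k)-X(t)\big).
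\]
This variable is independent of $T_k$, and its law does not depend on $k$. Assumption \ref{ass} gives $\E R^0(1)<\infty$, so by subadditivity this law has a finite mean. Since $\sum_k\E e^{-qT_k}<\infty$, the strategy $\pi^a$ is admissible. The first claim now follows from Theorems \ref{thm:main}(i) and \ref{thm:regen}.

If $\E|X(1)|<\infty$, then $\E\sup_{s\le t}|X(s)|$ grows at most linearly in $t$. So all the hypotheses of Theorem \ref{thm:regen} hold, which proves sufficiency. For large $x$, with positive probability, $\pi^a$ pays a dividend at $T_1$ and $U^a(T_1)=a$. Conditions (b) and (c) then force $a^*\le a\le\bar a$.
\end{proof}

\subsection{Markov additive processes with continuous dividends}
We now take the classical--classical setting of \cite{Nob26}. The pair $(X,Y)$ is a right process on $\R\times E$, where $E$ is a Radon space and $X$ is c\`adl\`ag. The law of $(X+z,Y)$ under $\p_{(x,y)}$ is that of $(X,Y)$ under $\p_{(x+z,y)}$, and
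\[
\sup_{y\in E}\E_{(0,y)}\Big[\sup_{t\le1}|X(t)|\Big]<\infty .
\]
The discount factor is $\Lambda(t)=\exp(-\int_0^t\mathbf q(Y(s))\,\diff s)$. Here $\mathbf q$ is measurable and bounded below by a positive constant, and the integral is finite. The proof of the following result is in Appendix \ref{app:map}.

\begin{theorem}\label{thm:map}
Let $D=[0,\infty)$. There is a universally measurable function $\bfb:E\to[0,\infty]$ such that the following holds under every $\p_{(x,y)}$. We have $b(\tau)=\bfb(Y(\tau))$ for all $\tau\in\cS$, and the double barrier strategy $\pi^b$ is admissible and optimal. If the semigroup of $(X,Y)$ and the function $\mathbf q$ are Borel, then $\bfb$ is Borel, and the processes $b$ and $\bfb(Y)$ are indistinguishable.
\end{theorem}

\begin{remark}
For MAPs, the drawdown criterion of Theorem \ref{thm:regen} has no direct analogue. Start the surplus at $\bfb(y)$ and pay the excess over $\bfb(Y)$ at the dividend dates. Let $\kappa$ and $\kappa'$ be the first times at which the surplus is $<0$ and $\le0$, respectively. One might expect $\bfb$ to be optimal whenever $\beta\E\Lambda(\kappa)\le1\le\beta\E\Lambda(\kappa')$ for all $y$. A question of this form is raised in \cite[Section 3]{Nob26}.

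This is false. Take $E=[-1,\infty)$, $Y(t)=y+t$ and $X(t)=x+F(y+t)-F(y)$, where $F(u):=1\wedge(2-u)^+$. Let $D=\{1,2,\dots\}$ and $\Lambda(t)=e^{-qt}$, with $\beta e^{-3q}\ge1$. Let $\bfb=F$, except that $\bfb(0)=5$. For every $y$ we have $\kappa=\infty$ and $\kappa'\le3$, so both inequalities hold. From $(x,y)=(5,-1)$, however, this strategy pays four units at time $2$ that could safely have been paid at time $1$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:agg}}\label{app:agg}

Let $(\rho_n)$ be a sequence of stopping times that contains the non-negative rationals and whose graphs cover the jump times of $X$. For $c\in\Q$, define the optional set
\[
O_c:=\bigcup_n\big\{t\in D:\ \rho_n\le t<\sigma_c(\rho_n),\ S^{\rho_n,c}(t)=Z^{\rho_n,c}(t)\big\}.
\]
Put $\tilde\ell(t):=\sup\{c\in\Q:t\in O_c\}$. This process is optional, is at most $X$, and equals $-\infty$ off $D$.

Let $\tau\in\cS$. By \eqref{eq:stop}, $\tau\in O_c$ implies $\ell(\tau)\ge c$. Conversely, suppose that $\ell(\tau)>c$, so that $X(\tau)>c$. If $\tau$ is $0$ or a jump time of $X$, then $\tau=\rho_n<\sigma_c(\rho_n)$ for some $n$. Otherwise $X>c$ on a neighbourhood of $\tau$, and $\rho_n\le\tau<\sigma_c(\rho_n)$ for some rational $\rho_n$. In both cases \eqref{eq:stop} gives $\tau\in O_c$. Hence $\tilde\ell(\tau)=\ell(\tau)$, and we drop the tilde.

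Now let $c\in\R$ and $\theta:=\theta_c(\tau)$. Since $D$ is closed, $\theta\in\cS_D$. By \eqref{eq:stop} and the section theorem, the sets $\{S^{\tau,c}=Z^{\tau,c}\}$ and $\{\ell\ge c\}$ almost surely coincide on $[\tau,\sigma_c(\tau))$. So $\theta\wedge\sigma_c(\tau)$ is the first time from $\tau$ at which $S^{\tau,c}=Z^{\tau,c}$. By Section \ref{sec:OS}, this time attains $V_c(\tau)$, and $S^{\tau,c}=Z^{\tau,c}$ there. This gives the formula for $V_c(\tau)$, and also
\begin{equation}\label{eq:debut}
\ell(\theta_c(\tau))\ge c\quad\text{on }\{\theta_c(\tau)<\sigma_c(\tau)\}.
\end{equation}

It remains to remove the restriction in \eqref{eq:debut}. On $\{\theta<\infty\}$ we have $X(\theta)\ge c$, because $\ell\le X$ and $X$ is right-continuous. For $c'<c$ it follows that $\theta_{c'}(\theta)=\theta<\sigma_{c'}(\theta)$. Applying \eqref{eq:debut} with $(\theta,c')$ in place of $(\tau,c)$ gives $\ell(\theta)\ge c'$. Letting $c'\uparrow c$ along a sequence completes the proof. \qed

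\section{Proof of Theorem \ref{thm:map}}\label{app:map}

By the moment bound and the Markov property, $\E_{(x,y)}\sup_{s\le t}|X(s)|$ grows at most linearly in $t$. Since $\mathbf q$ is bounded below by a positive constant, $\E\int(R^0+X^+)\,\diff\mu<\infty$. So $\pi^b$ is admissible and optimal by Theorem \ref{thm:main}(i).

To identify $b$, put $\sigma:=\sigma_0(0)$ and $\epsilon_n:=2^{-n}$. Define functions on $\R\times E$ by $f_{n,0}:=1$ and
\[
f_{n,k+1}(x,y):=1\vee\E_{(x,y)}\Big[\beta\Lambda(\sigma)\one_{\{\sigma\le\epsilon_n\}}+\Lambda(\epsilon_n)f_{n,k}\big(X(\epsilon_n),Y(\epsilon_n)\big)\one_{\{\epsilon_n<\sigma\}}\Big].
\]
These functions are universally measurable. They are Borel if the semigroup and $\mathbf q$ are Borel. The same is true of $f:=\sup_{n,k}f_{n,k}$.

Let $\tau\in\cS$ and $k\ge1$. By the strong Markov property, translation invariance and backward induction,
\[
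\Lambda(\tau)f_{n,k}\big(X(\tau)-c,Y(\tau)\big)=\esssup_\rho\E[\Gamma_c(\tau,\rho)\mid\cF_\tau],
\]
where $\rho$ ranges over the stopping times with values in $\{\tau+i\epsilon_n:0\le i\le k\}$. The map $t\mapsto\Gamma_c(\tau,t)$ is bounded, right-continuous, and continuous at $\infty$. Round an arbitrary stopping time $\rho\ge\tau$ up to this grid and truncate it at $\tau+k\epsilon_n$. Letting $k\to\infty$ and then $n\to\infty$, we obtain
\[
V_c(\tau)=\Lambda(\tau)f\big(X(\tau)-c,Y(\tau)\big).
\]
Taking $\tau=0$ under $\p_{(0,y)}$, Lemma \ref{lem:mono} shows that $f(\cdot,y)$ is non-increasing. Also $f(x,y)=\beta$ for $x<0$. Put
\[
\bfb(y):=\inf\{x\in\Q:f(x,y)=1\}\in[0,\infty].
\]
Then \eqref{eq:level} gives $\ell(\tau)=X(\tau)-\bfb(Y(\tau))$, that is, $b(\tau)=\bfb(Y(\tau))$.

If $\bfb$ is Borel, then $\bfb(Y)$ is optional, because $Y$ is adapted and right-continuous. The section theorem gives the last claim. \qed

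\end{document}
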